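# Rigorous bounds on the critical atom number of bright solitons in asymmetric traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collapse threshold $N_c=k_c\,a_0/|a_s|$ of a harmonically trapped attractive Bose-Einstein condensate in the full three-dimensional Gross-Pitaevskii theory. We characterize $k_c$ variationally and show that orbitally stable solitons exist at every atom number below $N_c$. We prove that the Gaussian estimate $k_G$ satisfies $0.68\,k_G<k_c\le k_G$ for every trap anisotropy. For cigar-shaped traps with frequency ratio $\lambda\le1/20$, including the waveguide $\lambda=0$, we obtain $0.631<k_c<0.720$. Thus $N_c$ does not vanish like $\sqrt\lambda$, as an earlier quasi-one-dimensional calculation predicted. The only numerical input is the known sharp Gagliardo-Nirenberg constant, and the upper bounds do not use it.

## 1. Introduction

In a Bose-Einstein condensate (BEC) with negative scattering length $a_s$, the attraction between atoms can balance dispersion along the weak axis of an elongated trap. The resulting bright solitons have been observed in $^7$Li [1]. They are only metastable. An energy barrier separates them from states of arbitrarily high density, and this barrier disappears when the number of atoms $N$ passes a critical value $N_c$. Our aim is to enclose $N_c$ between explicit, proved bounds.

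Ali, Talukdar and Roy [2] froze the transverse motion and used a Gaussian for the axial profile. They found $N_c=0.8774\sqrt{\pi\lambda/2}\;a_0/|a_s|$, where $a_0$ is the radial oscillator length and $\lambda$ is the ratio of axial to radial frequency. Their criterion locates a sign change in the minimum of an effective potential. The one-dimensional cubic equation has no collapse, however, so we shall keep all three dimensions.

We start from the Gross-Pitaevskii (GP) equation

$$i\hbar\psi_t=-\frac{\hbar^2}{2m}\nabla^2\psi+\frac{m\nu^2}{2}\sum_{i=1}^3\lambda_i^2r_i^2\,\psi+\frac{4\pi\hbar^2a_s}{m}|\psi|^2\psi,\qquad\int|\psi|^2=N, \tag{1}$$

with $(r_1,r_2,r_3)=(x,y,z)$, $\lambda_1,\lambda_2>0$ and $\lambda_3\ge0$. An axially symmetric trap has $\lambda_1=\lambda_2=1$ and $\lambda_3=\lambda$. We measure lengths in units of $a_0=\sqrt{\hbar/m\nu}$, put $\tau=\nu t$ and normalize the wave function to one. Then

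$$2iu_\tau=Hu-g|u|^2u,\qquad H=-\nabla^2+\sum_i\lambda_i^2r_i^2,\qquad g=8\pi k,\qquad k=\frac{N|a_s|}{a_0}. \tag{2}$$

The spectrum of $H$ begins at $e_0=\sum_i\lambda_i$. The energy per atom, in units of $\hbar\nu/2$, is $E=A-gJ/2$, where

$$A=\sum_i(t_i+p_i),\qquad t_i=\int|\partial_iu|^2,\qquad p_i=\lambda_i^2\int r_i^2|u|^2,\qquad J=\int|u|^4. \tag{3}$$

We work in the energy space, whose norm is $\sqrt A$. A stationary state is a normalized solution of

$$(H+\omega)u=g|u|^2u. \tag{4}$$

Since $E$ is unbounded below, the notion of ground state needs care. We call a stationary state a *ground soliton* if it has the least energy among normalized states with the same one-body energy $A$. This covers the minimizers of $E$ in a well $\{A<b\}$. It also covers the least-action solutions at fixed chemical potential, which minimize $(A+\omega)^2/J$. We define $k_c$ as the supremum of the values of $k$ for which a ground soliton exists, and set $N_c=k_ca_0/|a_s|$.

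Numerical work places the threshold at $k=0.575$ in the isotropic trap [3] and has followed it to other geometries [4]. For $\lambda=0$, Carr and Castin [5] reported $0.6268\pm0.0035$, while a later extrapolation gave $0.677986(2)$ [6]. The three-dimensional Gaussian ansatz [7] gives a value $k_G$, equal to $0.671$ for $\lambda=1$ and $0.778$ for $\lambda=0$. A hyperbolic secant profile lowers the latter to $0.760$ [5]. Such estimates are observed to be too large [8]. The Ritz principle alone does not explain this, because it bounds energies and not the point at which a local minimum disappears. Kim and Zubarev [9] derived an exact upper bound, but it contains the unknown wave function, which they replaced by a Gaussian.

On the rigorous side, Bellazzini et al. [10] constructed stable solitons for $\lambda=0$ and small $k$. The widest explicit range known to us is that of Jeanjean and Song [11], whose argument covers $k$ up to about $0.532$ in our units; see also [12]. Zhong [13] excludes positive solutions of large mass, without an explicit threshold.

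We shall prove the following statements.

**(i)** For every $0<k<k_c$ there is an orbitally stable set of ground solitons, each a local minimum of $E$. For $k>k_c$ the least energy at given $A$ is a nonincreasing function of $A$, so the barrier is absent.

**(ii)** In every trap,

$$0.68\,k_G<k_c\le k_G. \tag{5}$$

**(iii)** In an axially symmetric trap,

$$k_c>0.598\,(1+0.59\lambda^2)^{-1/4}\qquad\text{for all }\lambda\ge0, \tag{6}$$

$$0.631<k_c<0.720\qquad\text{for }0\le\lambda\le1/20. \tag{7}$$

**(iv)** For $\lambda_3>0$, no smooth branch of local minima issuing from the ideal gas extends beyond $k_G$. In an axially symmetric trap with $0\le\lambda\le1$, the energy has no local minimum of any kind once $k\ge2.62$.

In section 2 we set up an exact variational problem for the ground solitons and collect the estimates we need. In section 3 we prove (i)-(iv) and compare them with earlier results.

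## 2. Variational formulation

For a stationary state we put

$$h=\frac{gJ}{4},\qquad\text{so that}\qquad k=\frac{h}{2\pi J}. \tag{8}$$

Testing (4) with $r_i\partial_iu+u/2$ gives the usual virial identities [9], and testing it with $u$ determines $\omega$:

$$t_i-p_i=h,\qquad\sum_it_i=\frac{A+3h}{2},\qquad\omega=4h-A. \tag{9}$$

In particular $h\le A/3$. The uncertainty relation $t_ip_i\ge\lambda_i^2/4$ now gives

$$t_i\ge T_i(h)=\frac{h+s_i}{2},\qquad A\ge A_G(h)=\sum_is_i,\qquad s_i=\sqrt{h^2+\lambda_i^2}. \tag{10}$$

The normalized Gaussian proportional to $\exp[-\sum_iT_i(h)r_i^2]$ has $t_i-p_i=h$ and gives equality in (10). Its interaction integral, and the coupling at which it is stationary within the Gaussian family, are

$$J_G(h)=\pi^{-3/2}\sqrt{T_1T_2T_3},\qquad G(h)=\frac{h}{2\pi J_G(h)}. \tag{11}$$

The Gaussian estimate of the threshold is therefore $k_G=\max_hG(h)$. With $c_i=h/s_i$ we have

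$$T_i'=\frac{T_i}{s_i}=\frac{1+c_i}{2},\qquad(\ln J_G)'=\frac{A_G'}{2h},\qquad h\,(\ln G)'=1-\frac12\sum_ic_i. \tag{12}$$

The maximum is attained at the unique point $h_*$ where $\sum_ic_i=2$.

We shall twice use the fact (cf. [11]) that, for $g>0$, the problem

$$(H-e_0)v=gv^3,\qquad v\ge0, \tag{13}$$

has only the zero solution in the energy space. For $\lambda_3>0$ this follows on testing with the ground state of $H$. For $\lambda_3=0$, the projection of $v$ on the transverse ground state is a nonnegative, concave, square-integrable function of $z\in\mathbb R$. It therefore vanishes, and so does $v$.

To construct ground solitons we maximize $J$ under two constraints, a device due to Noris, Tavares and Verzini [14]. Fix $b>e_0$ and consider the bounded, closed, convex set

$$\|v\|_2^2\le1,\qquad\langle v,(H-e_0)v\rangle\le b-e_0.$$

Symmetric decreasing rearrangement of $|v|$ in $z$ preserves $\|v\|_2$ and $J$ and does not increase $A$. We may thus take a maximizing sequence that is nonnegative, even in $z$ and nonincreasing in $|z|$.

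For such functions $\int v^2dx\,dy\le1/(2|z|)$. The planar inequality $\int v^4\le C\int v^2\int|\nabla_\perp v|^2$ then bounds the contribution of $|z|>R$ to $J$ by a constant times $1/R$. On $|z|\le R$ the transverse trap makes the embedding in $L^4$ compact. Hence there is a maximizer $v\ne0$. It satisfies

$$v^3=\alpha(H-e_0)v+\beta v,\qquad\alpha,\beta\ge0, \tag{14}$$

where a multiplier vanishes unless its constraint is saturated.

If $\alpha=0$, then $v$ takes only the values $0$ and $\sqrt\beta$, which is impossible for a nonzero $H^1$ function. The case $\beta=0$ is excluded by (13). So both constraints are saturated, and $v$ solves (4) with $g=1/\alpha$ and $\omega+e_0=\beta/\alpha>0$.

We have thus found, for every $b>e_0$, a nonnegative ground soliton $u_b$, even in $z$, with

$$A(u_b)=b,\qquad J(u_b)=\Phi(b):=\max\{J(v):\|v\|_2=1,\ A(v)\le b\}. \tag{15}$$

The function $\Phi$ is nondecreasing, and every ground soliton satisfies $J=\Phi(A)$. The coupling $k$ belonging to any $u_b$ is a lower bound for $k_c$.

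Next we estimate the width of a soliton. Write $K=H+\omega$ and $\kappa^2=\omega+e_0$, so that $K\ge\kappa^2$. Let $u\ge0$ be stationary and let $f$ be real, bounded and Lipschitz. Testing (4) with $f^2u$ gives

$$\langle fu,Kfu\rangle=g\int f^2u^4+\int|\nabla f|^2u^2.$$

Suppose that the second variation of $E+\omega\|\cdot\|_2^2$ along $fu$ is nonnegative, that is,

$$\langle fu,Kfu\rangle\ge3g\int f^2u^4. \tag{16}$$

Eliminating the quartic term, we get

$$\langle fu,Kfu\rangle\le\frac32\int|\nabla f|^2u^2. \tag{17}$$

The state $u_b$ minimizes $E$ under the constraints $\|v\|_2=1$ and $A=b$. Their gradients $u_b$ and $Hu_b$ are independent, since otherwise $u_b^3$ would be proportional to $u_b$. If $f$ is odd in $z$, then $fu_b$ is orthogonal to both gradients, so (16) holds. We take for $f$ the function $z$ truncated at $\pm R$ and let $R\to\infty$. This gives

$$p_3(u_b)\le\frac{3\lambda_3^2}{2\kappa^2}. \tag{18}$$

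The lower bounds rest on Weinstein's sharp Gagliardo-Nirenberg inequality [15],

$$\int|v|^4\le\frac{4}{3\sqrt3\,\|Q\|_2^2}\,\|v\|_2\|\nabla v\|_2^3,$$

where $Q$ is the positive decaying solution of $-\nabla^2Q+Q=Q^3$ in $\mathbb R^3$. The constant $\|Q\|_2^2=18.897\ldots$ is the instanton action of three-dimensional $\phi^4$ theory and has been computed to high precision [16]. We use only $\|Q\|_2^2\ge M:=18.89$.

A volume-preserving stretch that equalizes the $t_i$ leaves $J$ and $t_1t_2t_3$ unchanged. Every normalized state therefore obeys

$$J\le\frac4M\sqrt{t_1t_2t_3}. \tag{19}$$

For $u_b$, equations (8), (9) and the arithmetic-geometric mean inequality give

$$J\le\frac4Mq^{3/2},\qquad k\ge\frac{M}{8\pi}\frac{h}{q^{3/2}},\qquad q=\frac{b+3h}{6}. \tag{20}$$

The bound on $k$ increases with $h$ throughout the allowed range $h\le b/3$.

Finally we need a trial function better than a Gaussian. With $\rho^2=x^2+y^2$ we take

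$$v=w+w^3,\qquad w=e^{-\rho^2/2}\operatorname{sech}z. \tag{21}$$

We have $\int w^{2n}=(\pi/n)\int\operatorname{sech}^{2n}z\,dz$, and for $n=1,\dots,6$ the last integral equals $2,\frac43,\frac{16}{15},\frac{32}{35},\frac{256}{315},\frac{512}{693}$. Inserting $\rho^2$ multiplies $\int w^{2n}$ by $1/n$, and inserting $\tanh^2z$ multiplies it by $1/(2n+1)$. For $n=1,2,3$, the integral $\int z^2\operatorname{sech}^{2n}z\,dz$ equals $\frac{\pi^2}{6}$, $\frac{\pi^2}{9}-\frac23$, $\frac{4\pi^2}{45}-\frac23$. Omitting a common factor $2\pi$, we find

$$\begin{gathered}\int v^2=\frac{83}{45},\qquad\int|\nabla_\perp v|^2=\frac{38}{15},\qquad\int(\partial_zv)^2=\frac{101}{105},\\ \int\rho^2v^2=\frac{188}{135},\qquad\int z^2v^2=\frac{83\pi^2}{540}-\frac49,\qquad\int v^4=\frac{110021}{51975}.\end{gathered} \tag{22}$$

By stretching the axes and normalizing, we can give the $t_i$ of this function any positive values. The resulting state has

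$$p_i=\frac{\lambda_i^2P_i}{4t_i},\qquad J=\frac\Gamma\pi\sqrt{t_1t_2t_3}, \tag{23}$$

where, from (22),

$$P_1=P_2=P=\frac{7144}{6889}=1.03701\ldots,\qquad P_3<1.214,\qquad\Gamma=\frac{110021}{51975}\cdot\frac{15}{38}\sqrt{\frac{4725}{8383}}>0.6273. \tag{24}$$

## 3. Dynamics of bright solitons

We first show that an energy barrier always holds a stable soliton. The least energy on the level $A=b$ is $e(b)=b-g\Phi(b)/2$. Suppose that, for some $b>e_0$,

$$E_{\min}:=\inf\{E(v):\|v\|_2=1,\ A(v)\le b\}<e(b). \tag{25}$$

A normalized state with $A\le b$ has $E\ge e(b)-(b-A)$. With $\delta=[e(b)-E_{\min}]/2$ it follows that

$$A\le b\quad\text{and}\quad E\le E_{\min}+\delta\qquad\Longrightarrow\qquad A\le b-\delta. \tag{26}$$

Let $\psi_n$ be a minimizing sequence for (25). For $\lambda_3>0$ a subsequence converges in $L^2$ by compact embedding. For $\lambda_3=0$ we must exclude spreading and splitting.

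The Gaussians (11) with small $h$ have $A_G-e_0=O(h)$ and $J_G$ of order $\sqrt h$. Hence $E_{\min}<e_0$, and $J(\psi_n)$ stays away from zero. Summing the Sobolev inequality over the slabs $S_j=\{j<z<j+1\}$ gives

$$J(\psi_n)\le C\|\psi_n\|_{H^1}^2\sup_j\|\psi_n\|_{L^4(S_j)}^2.$$

After translations in $z$, a subsequence therefore has a weak limit $v\ne0$. Suppose that $\mu=\|v\|_2^2<1$, and form

$$\psi_n^\epsilon=\sqrt{1+\epsilon(1-\mu)}\;v+\sqrt{1-\epsilon\mu}\;(\psi_n-v).$$

Its norm tends to one. By (26), its normalization is admissible in (25) for small $|\epsilon|$ and large $n$. In the limit, $A$ and $J$ are additive over the two pieces, the latter by the Brezis-Lieb lemma [17]. Along a subsequence, $E(\psi_n^\epsilon)$ thus tends to a quadratic polynomial in $\epsilon$ whose leading coefficient is at most $-g(1-\mu)^2J(v)/2<0$. This polynomial equals $E_{\min}$ at $\epsilon=0$ and takes smaller values nearby, a contradiction. Hence $\mu=1$.

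In both cases $\psi_n\to v$ in $L^2$, and then in $L^4$ by interpolation. Lower semicontinuity of $A$ shows that $v$ is a minimizer and that the convergence holds in the energy space. By (26), $v$ lies inside the well. It is therefore a local minimum of $E$ and a ground soliton.

Stability follows by the argument of Cazenave and Lions [18]. Equation (2) is locally well posed in the energy space, conserves norm and energy, and can be continued as long as $A$ stays bounded [10,19]. By (26) and continuity, a solution starting close enough to the set of minimizers never reaches $A=b$, so it exists for all time. If a sequence of initial data approaches that set, the solutions at arbitrary times form, after normalization, a minimizing sequence. They therefore approach the set as well, which is orbital stability.

Now let $k<k_c$. Choose a ground soliton $u$ with coupling $k_0>k$ and parameter $h$, and put $b=A(u)$. At coupling $k$ its energy is $e(b)$. For the dilation $s^{3/2}u(s\vec r)$, equations (8) and (9) give at $s=1$

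$$\frac{dA}{ds}=6h>0,\qquad\frac{dE}{ds}=6h\left(1-\frac{k}{k_0}\right)>0.$$

A slight expansion lowers both quantities, so (25) holds. Conversely, if $e(b_1)<e(b_2)$ for some $b_1<b_2$, then (25) holds with $b=b_2$ and a ground soliton exists. This is impossible for $k>k_c$. Statement (i) is proved.

We turn to the size of $k_c$. Every ground soliton has $J=\Phi(A)\ge\Phi(A_G(h))$ by (10). From (8) we conclude that

$$k\le\frac{h}{2\pi J(v)}\qquad\text{for every normalized }v\text{ with }A(v)\le A_G(h). \tag{27}$$

Choosing for $v$ the Gaussian (11) gives $k\le G(h)$. Hence $k_c\le k_G$.

For the opposite bound, consider $u_b$ with $b=A_G(h_*)$. By (10) its parameter is $h=(1-d)h_*$ with $0\le d<1$. Let $T_i^*$ and $c_i$ denote the values at $h_*$. Since $T_i$ is convex, (10) and (12) allow us to write

$$t_i=T_i^*(1-c_id)+\epsilon_i,\qquad\epsilon_i\ge0.$$

By (9), $\sum_i(t_i-T_i^*)=-3dh_*/2$. By (12), $\sum_ic_iT_i^*=5h_*/2$. Thus $\sum_i\epsilon_i=dh_*$. As $T_i^*\ge h_*$ and $\sum_ic_i=2$, we obtain $\sum_it_i/T_i^*\le3-d$. Equations (15) and (19) then give

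$$1\le\frac{J}{J_G(h_*)}\le\frac1\theta\left(1-\frac d3\right)^{3/2},\qquad\theta=\frac{M}{4\pi^{3/2}}>0.848. \tag{28}$$

It follows that $d\le d_0=3(1-\theta^{2/3})$ and that $k/k_G\ge\theta(1-d)(1-d/3)^{-3/2}$. The last expression decreases with $d$, and at $d_0$ it equals $3\theta^{2/3}-2>0.68$. This completes (ii).

For axially symmetric traps we use the trial state (23). Put $\Lambda=2P+P_3\lambda^2$ and choose all three $t_i$ equal to $\frac23\sqrt\Lambda$. Its one-body energy is then $b=\frac{19}{8}\sqrt\Lambda$. The soliton $u_b$ has at least the same $J$, so (20) gives

$$q\ge\frac23\left(\frac{M\Gamma}{4\pi}\right)^{2/3}\sqrt\Lambda>0.641\sqrt\Lambda,\qquad h=2q-\frac b3>0.4903\sqrt\Lambda.$$

The second inequality of (20) yields $k>0.718\,\Lambda^{-1/4}$. Since $\Lambda<2.075+1.214\lambda^2$, this proves (6).

Now let $\lambda\le1/20$. The trial state with $t_1=t_2=0.9$ and $t_3=0.6$ has

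$$A=2.4+\frac{P}{1.8}+\frac{P_3\lambda^2}{2.4}<2.98,\qquad MJ>2.629.$$

Take $b=2.98$. By (15) and (19), the kinetic energies of $u_b$ satisfy

$$4\sqrt{t_1t_2t_3}\ge MJ>2.629. \tag{29}$$

Together with (20) this forces $h>0.5$. Then $\kappa^2=2+\lambda+4h-b>1.02$, and (18) gives $p_3<0.004$.

If $h\ge0.7$, then (20) already gives $k>0.67$. If $h<0.7$, we use (9) to write

$$4\sqrt{t_1t_2t_3}\le2(t_1+t_2)\sqrt{t_3}=(b+h-2p_3)\sqrt{h+p_3}\le F(h):=(2.972+h)\sqrt{h+0.004}.$$

The last step holds because the preceding expression increases with $p_3$ while $b>3h+6p_3$. The function $F$ is increasing and $F(0.552)<2.628$, so (29) implies $h>0.552$. The ratio $h/F(h)$ also increases in this range. Hence

$$k\ge\frac{Mh}{2\pi F(h)}>\frac{18.89\times0.552}{2\pi\times2.628}>0.631. \tag{30}$$

For the upper bound in (7), take any ground soliton and put $\sigma=\sqrt{1+h^2}-h\in(0,1)$. Then

$$h=\frac{1-\sigma^2}{2\sigma},\qquad T_1=T_2=\frac1{2\sigma},\qquad T_3\ge h,\qquad A_G(h)\ge\sigma+\frac1\sigma+h.$$

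The Gaussian bound $k\le G(h)$ gives $k^2\le\frac\pi2\sigma(1-\sigma^2)$. Outside the interval $\frac38\le\sigma\le\frac34$ this is at most $21\pi/128<0.516$. Inside that interval we use (23) with

$$t_1=t_2=\frac{\sqrt P}{2\sigma},\qquad t_3=h-\frac{\sigma+1/\sigma}{50}=\frac{12-13\sigma^2}{25\sigma}\ge\frac14.$$

This trial state has $p_3\le P_3\lambda^2<0.0016\,(\sigma+1/\sigma)$. Since $\sqrt P<1.0184$, its one-body energy satisfies

$$\sqrt P\left(\sigma+\frac1\sigma\right)+t_3+p_3<1.02\left(\sigma+\frac1\sigma\right)+t_3\le A_G(h).$$

It is therefore admissible in (27). Using $\Gamma^2P>0.408$ we get

$$k^2\le\frac{h^2\sigma^2}{\Gamma^2Pt_3}<\frac{25}{4\times169\times0.408}\left[14\sigma-13\sigma^3+\frac{\sigma}{12-13\sigma^2}\right]. \tag{31}$$

The last term in the bracket is convex. It lies below $\sigma/3-0.088$ at both endpoints, and hence on the whole interval. The maximum of $\frac{43}{3}\sigma-13\sigma^3$ is $\frac{86}{9}\sqrt{43/117}<5.793$. The bracket is thus less than $5.71$, which gives $k^2<0.5176<0.72^2$. Combining this with (30), we arrive at

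$$\boxed{\;0.631\,\frac{a_0}{|a_s|}<N_c<0.720\,\frac{a_0}{|a_s|},\qquad0\le\lambda\le\frac1{20}.\;} \tag{32}$$

This completes (iii).

It remains to treat local minima that are not assumed to be ground solitons. Let $\lambda_3>0$, and let $u(k)$, $0\le k\le k_1$, be a continuously differentiable branch of real local minima starting at the ground state of $H$. Such a branch describes a slow increase of the attraction. Primes will denote $d/dk$.

Differentiating (4) and testing with $u'$, which is orthogonal to $u$, gives

$$2\pi J'=\langle u',(K-3gu^2)u'\rangle\ge0.$$

Testing (4) itself with $u'$ gives $A'=gJ'/2\ge0$. Define $\eta$ by $A_G(\eta)=A$, so that $\eta\ge h$ by (10). From (8) and (12),

$$\frac{d}{dk}\ln\frac{J}{J_G(\eta)}=\frac{A'}{2}\left(\frac1h-\frac1\eta\right)\ge0. \tag{33}$$

The ratio tends to one as $k\to0$. Thus $J\ge J_G(\eta)\ge J_G(h)$, and $k\le G(h)\le k_G$ along the whole branch.

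Lastly, let $u$ be any local minimum in an axially symmetric trap with $0\le\lambda\le1$. Whenever $\operatorname{Re}\langle u,\phi\rangle=0$, the second variation gives

$$\langle\phi,(K-g|u|^2)\phi\rangle\ge2g\int(\operatorname{Re}\bar u\phi)^2.$$

Every $\phi$ meets this condition after multiplication by a suitable phase, so $K\ge g|u|^2$ as operators. Hence $u$ is the ground state of $K-g|u|^2$ and may be taken positive. We also have $\kappa^2\ge0$, and (13) excludes equality.

Inequality (17) now applies to every bounded Lipschitz $f$ with $\int fu^2=0$. Taking a truncated coordinate minus its mean shows that the density $u^2$ has finite variances. Its mean vanishes in each confined direction, because $E$ is stationary under translations. For $\lambda=0$ we center it in $z$. Removing the truncation gives $\langle r_iu,Kr_iu\rangle\le3/2$. Since $r_iu$ vanishes on the plane $r_i=0$, the oscillator in that direction contributes at least $3\lambda_i$ in place of $\lambda_i$. Therefore

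$$(\kappa^2+2\lambda_i)\int r_i^2u^2\le\frac32. \tag{34}$$

We test $K\ge gu^2$ with the normalized Gaussian given by $\phi^2=\pi^{-3/2}\sqrt a\,e^{-\rho^2-az^2}$, where $a=\lambda+\kappa^2/2$. On one side,

$$\langle\phi,K\phi\rangle=\kappa^2+\frac{(a-\lambda)^2}{2a}\le\frac54\kappa^2.$$

On the other, Jensen's inequality and (34) give

$$\int u^2\phi^2\ge\pi^{-3/2}\sqrt a\,\exp\left(-\frac34-\frac{3}{\kappa^2+2}\right).$$

Since $a\ge\kappa^2/2$, it follows that

$$g\le\frac{5\sqrt2}{4}\,\pi^{3/2}\,\kappa\,\exp\left(\frac34+\frac{3}{\kappa^2+2}\right). \tag{35}$$

Minimality under uniform dilations [9] requires $8\sum_ip_i-6h\ge0$. Hence $\omega=h-2\sum_ip_i<0$ and $\kappa^2<e_0\le3$. The right side of (35) increases with $\kappa$ and is less than $65.8$ at $\kappa^2=3$. Thus $k<2.62$, which completes (iv).

We can now compare with earlier work. At the value $\lambda=1/100$ used in [2], the formula of that paper gives $N_c|a_s|/a_0\approx0.11$. By (32), stable solitons exist with more than $5.7$ times as many atoms, and $N_c$ stays bounded away from zero as the axial trap is removed. For $\lambda=0$, the proved range of stability grows from about $0.532$ [11] to $0.631$. The interval (32) lies above the numerical range $0.6268\pm0.0035$ of [5] and below the variational values $0.760$ and $0.778$. It contains the value $0.678$ of [6], and both endpoints are within $7\%$ of that value. For the isotropic trap, (5) and (6) give $0.532<k_c<0.671$, consistent with [3].

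As in those studies, $N_c$ is a threshold for metastable stationary states, and we do not claim that every initial state with $N>N_c$ collapses. Nor have we excluded local minima with $k_c<k<2.62$. Any such state, however, would have higher energy than another normalized state with the same one-body energy.
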